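# Capacity-Achieving Ensembles for Binary-Input Symmetric Channels With Nearly Minimal Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, up to an absolute additive constant, the number of Tanner-graph edges per information bit which is needed to achieve the capacity $C$ of a memoryless binary-input output-symmetric channel. We construct codes with $\frac3C+14$ edges per information bit which achieve capacity under iterative decoding simultaneously on all such channels of capacity $C$. Their encoder uses every edge once. Conversely, at least $\frac3C-1$ edges are needed on each of these channels, for every decoder and every puncturing pattern. A second construction meets the lower bound as $C\to1$. Two further ensembles improve on the best earlier constants at every capacity, both for general channels and for the binary erasure channel.

## 1 Introduction

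The number of edges in a Tanner graph, normalized per information bit, measures the cost of one round of message-passing iterative (MPI) decoding. On the binary erasure channel (BEC) it measures the entire decoding cost. Without state nodes, this number grows at least logarithmically in the inverse of the gap to capacity [17].

Pfister, Sason and Urbanke [13] showed that state nodes remove this growth. Their non-systematic repeat-accumulate (RA) codes achieve the capacity $C=1-p$ of the BEC with complexity $5/C$ for $p\le0.95$, and with complexity $3+2/C$ for $p\le\frac1{13}$. They also proved lower bounds for randomly punctured codes, and asked for bounds which cover every puncturing pattern. Pfister and Sason [12] extended the range of $p$ and introduced systematic constructions. For general memoryless binary-input output-symmetric (MBIOS) channels, Hsu and Anastasopoulos [4] obtained bounded graphical complexity under maximum-likelihood decoding.

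Later progress came from spatial coupling [9, 10], applied to MacKay–Neal (MN) codes in [8] and to RA codes in [5]. On the BEC, Obata, Jian, Kasai and Pfister [11] reached complexity $4/C$ at the capacities $2/\ell$. This is the smallest constant for the BEC known to us. Ordinary Raptor codes cannot be universal over MBIOS channels [2], and Aref and Urbanke [1] proposed coupling as a remedy. Sakata, Kasai and Sakaniwa [16] gave coupled rateless codes of complexity $4/C+6$ for the BEC, and left general channels open.

The closest work is due to Kasai [6]. He recently proved, with computer-assisted estimates, that coupled $(\ell,3,3)$ MN codes achieve the capacities $3/\ell$, $\ell\ge4$, on every MBIOS channel under MPI decoding (see [7] for optimal decoding of uncoupled codes). The complexity is $6/C$, and puncturing gives $2\lceil3/C\rceil$ at the other capacities. His theorem makes no claim about encoding.

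In this paper, we show that the optimal complexity is $3/C+O(1)$ for every MBIOS channel. The constant $5$ of [13] is thus replaced by the optimal leading constant $3$, the BEC is replaced by an arbitrary MBIOS channel, and the simple encoder is retained. The table lists some values, in edges per information bit. All proofs can be checked by hand.

| $C$ | Lower bound (new) | MBIOS, earlier | MBIOS, here | BEC, earlier | BEC, here |
|---|---|---|---|---|---|
| $0.01$ | $299$ | $600$ | $314$ | $400$ | $314$ |
| $0.5$ | $5$ | $12$ | $10$ | $8$ | $6.67$ |
| $0.9999$ | $2.000$ | $8$ | $2.19$ | $5.00$ | $2.002$ |

Section 2 introduces the ensembles. The results are stated in Section 3 and proved in Section 4. Section 5 concludes, and an appendix proves the entropy inequality behind the first two theorems.

## 2 Ensembles and Density Evolution

### 2.1 Densities

We use the standard calculus of symmetric densities [10, 15]. A density $\mathsf a$ is an MBIOS channel, identified with the law of $T=|\tanh(\mathrm{LLR}/2)|\in[0,1]$. Its moments $a_k=\mathbb E\,T^{2k}$ are non-increasing in $k$, and they cannot increase under degradation. The density is *perfect* if $T=1$ and *useless* if $T=0$. Its entropy and capacity are

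$$H(\mathsf a)=\sum_{k\ge1}\gamma_k(1-a_k),\qquad I(\mathsf a)=1-H(\mathsf a),\qquad \gamma_k=\frac1{2k(2k-1)\ln2},$$

where $\sum_k\gamma_k=1$. We also write

$$B(\mathsf a)=\mathbb E\sqrt{1-T^2},\qquad M(\mathsf a)=1-a_1,\qquad \langle\mathsf a,\mathsf b\rangle=\sum_k\gamma_ka_kb_k .$$

The variable-node and check-node operations are denoted by $\circledast$ and $\boxtimes$, and both preserve degradation. The set of densities is compact in the weak topology, and all these operations and functionals are continuous. The moments of $\mathsf a\boxtimes\mathsf b$ are $a_kb_k$, and $H(\mathsf a\circledast\mathsf b)+H(\mathsf a\boxtimes\mathsf b)=H(\mathsf a)+H(\mathsf b)$. Hence

$$H(\mathsf a\circledast\mathsf b)=\sum_k\gamma_k(1-a_k)(1-b_k)=H(\mathsf a)-I(\mathsf b)+\langle\mathsf a,\mathsf b\rangle, \tag{1}$$

$$H(\mathsf b^{\circledast j})=1-jI(\mathsf b)+\sum_{i=1}^{j-1}\langle\mathsf b^{\circledast i},\mathsf b\rangle. \tag{2}$$

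We will also use the standard relations

$$B(\mathsf a\circledast\mathsf b)=B(\mathsf a)B(\mathsf b),\quad 1-B(\mathsf a\boxtimes\mathsf b)\ge(1-B(\mathsf a))(1-B(\mathsf b)),\quad B^2\le M\le H, \tag{3}$$

together with

$$M(\mathsf a)M(\mathsf b)\le M(\mathsf a\circledast\mathsf b)\le\frac{M(\mathsf a)M(\mathsf b)}{M(\mathsf a)+M(\mathsf b)-M(\mathsf a)M(\mathsf b)}. \tag{4}$$

For two binary symmetric channels, the upper bound in (4) is an equality by direct calculation. Both bounds then follow by averaging, since the right side is concave in each argument.

### 2.2 Ensembles

A *base ensemble* has finitely many edge types $t$ and finitely many node classes. A variable class $v$ has frequency $\nu_v$ and $v_t$ sockets of type $t$. Its nodes are either transmitted nodes or state nodes. A check class $u$ has frequency $\mu_u$ and $u_t$ sockets of type $t$. A check may also carry an *output bit*, which is a transmitted node of degree one. Let $e_t=\sum_v\nu_vv_t=\sum_u\mu_uu_t$. The design rate is the number of variable nodes minus the number of checks, per transmitted bit.

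Let $\mathsf c$ be the channel. Put $\mathsf c_v=\mathsf c$ for a transmitted class, and let $\mathsf c_v$ be useless otherwise. Put $\mathsf c_u=\mathsf c$ for a check with an output bit, and let $\mathsf c_u$ be perfect otherwise. Density evolution (DE) has the form $\mathbf b=G(\mathbf x)$, $\mathbf x=F(\mathbf b)$, where $\mathbf x$ and $\mathbf b$ list the variable-to-check and check-to-variable densities of each type. Define

$$V(\mathbf b)=\sum_v\nu_vH\Big(\mathsf c_v\circledast\mathop{\circledast}_t\mathsf b_t^{\circledast v_t}\Big),\qquad [\mathbf x,\mathbf b]=\sum_te_tH(\mathsf x_t\circledast\mathsf b_t),$$

$$Q(\mathbf x)=\sum_u\mu_u\Big[H(\mathsf c_u)+\sum_tu_tH(\mathsf x_t)-H\Big(\mathsf c_u\boxtimes\mathop{\boxtimes}_t\mathsf x_t^{\boxtimes u_t}\Big)\Big].$$

The *potential* of a fixed point is $\Phi=V(\mathbf b)+Q(\mathbf x)-[\mathbf x,\mathbf b]$. This is the potential of [6, 10] with the opposite sign. A fixed point is called perfect if every $\mathsf x_t$ is perfect.

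To form the *coupled ensemble*, place a copy of the base nodes, scaled by $n$, at every integer position. At each position, split the variable sockets and the check sockets of each type at random into $w$ equal groups. For $0\le j<w$, match the $j$-th variable group at position $i$ uniformly to the $j$-th check group at position $i+j$. Set the variable nodes outside $1,\dots,L$ to zero and delete them. Keep the checks at $1,\dots,L+w-1$, with their output bits. The node and edge counts per transmitted bit differ from those of the base ensemble by $O(w/L)$. Rounding and parallel edges affect only $o(n)$ nodes.

## 3 Main Results

Throughout, $0<C<1$. A Tanner graph represents the projection of its solution space onto its transmitted nodes. MPI decoding means sum-product decoding. We allow the decoder to process a small subgraph first and then freeze the decisions made there.

**Definition 1.** Let $\mathcal W$ be a set of MBIOS channels of capacity $C$. A number $\chi$ is *achievable* for $\mathcal W$ if, for every $\varepsilon>0$, there is a sequence of Tanner graphs with the following properties.

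1. The rate is at least $(1-\varepsilon)C$, and there are at most $\chi+\varepsilon$ edges per information bit.
2. All variable nodes can be computed from the information bits by solving one check at a time.
3. The bit error probability under MPI decoding tends to zero on every channel in $\mathcal W$.

The infimum of the achievable values is denoted by $\chi(C)$ when $\mathcal W$ contains all MBIOS channels of capacity $C$, and by $\chi_{\rm BEC}(C)$ when it contains only the BEC.

As in [13], the same number therefore measures encoding, one decoding iteration, and the complete decoding on the BEC.

**Theorem 1 (RA Ensembles for All MBIOS Channels).** Coupled non-systematic RA ensembles give

$$\chi(C)\le\frac2C+\max\Big\{5,\frac3C\Big\}.$$

In particular, the complexity $5/C$ of [13] is achievable on all MBIOS channels of capacity $C\le\frac35$. The bound is strictly below $2\lceil3/C\rceil$ for every $C$.

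**Theorem 2 (Ensembles with the Optimal Leading Constant).** For every $C$,

$$\chi(C)\le\frac3C+14 .$$

Moreover, for every $C_0>0$, the codes for all $C\ge C_0$ can be obtained from one mother code by deleting output bits.

**Theorem 3 (High-Rate Ensembles).** If $C\ge\frac{35}{36}$ and $D=\big\lfloor\frac1{3\sqrt{1-C}}\big\rfloor$, then

$$\chi(C)\le\frac1C\Big(2+\frac6D\Big).$$

The same bound holds for $\chi_{\rm BEC}(C)$ with $D=\big\lfloor\frac1{3(1-C)}\big\rfloor$, whenever $C\ge\frac56$.

**Theorem 4 (Ensembles for the BEC).** For every $p\in(0,1)$,

$$\chi_{\rm BEC}(1-p)<\frac4{1-p}.$$

If an integer $\ell\ge3$ and the number $\tau=3-\frac{3p\ell}{\ell-2}$ satisfy $0<\tau\le1$ and $p(1+\tau)\le1$, then

$$\chi_{\rm BEC}(1-p)\le\frac{4-2\tau/3}{1-p}. \tag{5}$$

For example, $p=\frac12$ and $\ell=8$ give $\frac{20}3$.

**Theorem 5 (Lower Bound for Every Puncturing Pattern).** Fix an MBIOS channel of capacity $C$, and let $0<\varepsilon<1$. Consider binary linear codes of growing length and of rate at least $(1-\varepsilon)C$, whose bit error probability vanishes under some decoder. Represent them by arbitrary Tanner graphs with arbitrary state nodes. Then the limit inferior of the number of edges per information bit is at least

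$$\frac3C-1-\frac{K_{\mathsf c}}{\ln(1/\varepsilon)},$$

where $K_{\mathsf c}$ depends only on the channel.

**Corollary 1.** For every $C$,

$$\frac3C-1\le\chi_{\rm BEC}(C)\le\chi(C)\le\frac3C+14 .$$

The optimal number of edges per code bit, $C\chi(C)$, tends to $3$ as $C\to0$ and to $2$ as $C\to1$.

## 4 Proof of the Main Theorems

The four constructions rest on two properties of a base ensemble, relative to a compact set $\mathcal W$ of channels.

- **(P)** On every channel in $\mathcal W$, every non-perfect fixed point has $\Phi<0$.
- **(S)** There is an $\eta>0$ such that, on every channel in $\mathcal W$, every non-perfect fixed point has $\max_tB(\mathsf x_t)\ge\eta$.

If $\mathcal W$ is a single BEC, only fixed points made of erasure densities need to be considered. The first lemma is a multi-edge-type version of the threshold saturation argument of [10] and [6].

**Lemma 1.** Assume (P) and (S). For all large $w$ and every $L$, there is a sequence of coupled graphs whose MPI bit error probability vanishes on every channel in $\mathcal W$.

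*Proof.* By (S), the pairs consisting of a channel and a non-perfect fixed point form a compact set. By (P), we have $\Phi\le-\Delta$ on this set for some $\Delta>0$. Take $w>\sum_te_t/\Delta$.

Extend $[\cdot,\cdot]$ bilinearly. Suppose that $\mathbf x'$ and $\mathbf b'$ are degraded versions of $\mathbf x$ and $\mathbf b$. Then (1) gives

$$0\le[\mathbf x'-\mathbf x,\mathbf b'-\mathbf b]\le\sum_te_t\big(H(\mathsf x'_t)-H(\mathsf x_t)\big). \tag{6}$$

The derivatives of $V$ and $Q$ along a difference of densities $\mathbf y$ are $[F(\mathbf b),\mathbf y]$ and $[\mathbf y,G(\mathbf x)]$. Integrate along a segment, and use (6) and the monotonicity of $F$ and $G$. This gives

$$V(\mathbf b')-V(\mathbf b)\ge[F(\mathbf b),\mathbf b'-\mathbf b],\qquad Q(\mathbf x')-Q(\mathbf x)\ge[\mathbf x'-\mathbf x,G(\mathbf x)]. \tag{7}$$

The DE of a finite chain is at least as good as that of the half-infinite chain. In the latter, $\mathbf x_i$ is perfect for $i\le0$, and

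$$\bar{\mathbf x}_i=\frac1w\sum_{j=0}^{w-1}\mathbf x_{i-j},\qquad \mathbf b_i=G(\bar{\mathbf x}_i),\qquad \bar{\mathbf b}_i=\frac1w\sum_{j=0}^{w-1}\mathbf b_{i+j},\qquad \mathbf x_i=F(\bar{\mathbf b}_i)\quad(i\ge1).$$

Start from useless densities at all $i\ge1$. The iterates improve with time and degrade with $i$, so they converge to a solution which degrades with $i$. Its limit $(\mathbf x_\infty,\mathbf b_\infty)$ as $i\to\infty$ is a fixed point of the base ensemble.

Write $\delta\mathbf x_i=\mathbf x_i-\mathbf x_{i-1}$ and $\delta\bar{\mathbf b}_i=\bar{\mathbf b}_i-\bar{\mathbf b}_{i-1}$. Note that $V\ge0$, and that $Q$ and $[\cdot,\mathbf b]$ vanish at the perfect vector. Telescoping (7) therefore gives

$$Q(\mathbf x_\infty)\ge\sum_{i\ge1}[\bar{\mathbf x}_i-\bar{\mathbf x}_{i-1},\mathbf b_{i-1}]=\sum_{i\ge1}[\delta\mathbf x_i,\bar{\mathbf b}_{i-1}],\qquad V(\mathbf b_\infty)\ge\sum_{i\ge1}[\mathbf x_{i-1},\delta\bar{\mathbf b}_i].$$

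The two final sums, together with $\sum_{i\ge1}[\delta\mathbf x_i,\delta\bar{\mathbf b}_i]$, telescope to $[\mathbf x_\infty,\mathbf b_\infty]$. Since $\delta\bar{\mathbf b}_i=(\mathbf b_{i+w-1}-\mathbf b_{i-1})/w$, it follows from (6) that

$$\Phi\ge-\sum_{i\ge1}[\delta\mathbf x_i,\delta\bar{\mathbf b}_i]\ge-\frac1w\sum_te_t>-\Delta .$$

Thus $\mathbf x_\infty$ is perfect, and so is every $\mathbf x_i$.

Finally, choose graphs whose empirical distributions of bounded-depth neighborhoods converge to those of the DE tree. Random graphs have this property [9, 15], and it does not involve the channel. Let the number of iterations grow sufficiently slowly with $n$. □

The next lemma supplies the encoder. The use of an erasure decoder for encoding comes from [14]. Here we transmit the values of the leftover checks separately, so that they need not be solved.

**Lemma 2.** Let $\mathcal W$ be a compact set of channels of capacity $C$ which contains the BEC. Consider base ensembles satisfying (P) and (S), whose design rates tend to $C$ from below and whose numbers of edges per transmitted bit tend to $E$. Then $E/C$ is achievable for $\mathcal W$.

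*Proof.* Fix $\delta>0$. By Lemma 1, we can choose coupled graphs with $N$ transmitted bits in which the variable nodes outnumber the checks by at least $(C-\delta)N$. On the BEC, some erasure pattern leaves at most $(C+\delta)N$ bits unerased, and at most $\delta N$ nodes undetermined after decoding. Declare all these nodes to be information bits.

The decoder then computes every other variable node, using one check for each. Counting shows that there are at least $(C-\delta)N$ information bits, and that at most $3\delta N$ checks are unused. Attach a new state node to each unused check. Transmit these state nodes, padded with zeros if needed, by an uncoupled RA code which repeats each of them $q$ times, permutes, and accumulates. Property 2 of Definition 1 now holds.

We claim that a value of $q$ depending only on $C$ makes this auxiliary code reliable. By (3), $B(\mathsf c)\le B_0:=\sqrt{1-C}$. At a fixed point of its DE, let $X$ and $\psi$ be the values of $B$ for the messages leaving the repetition nodes and the code bits, respectively. With $\beta_0=1-(1-B_0)^2$, (3) gives

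$$\psi\le B_0,\qquad X\le2\beta_0^{q-2}\psi,\qquad \psi\le B_0(X+\psi).$$

Hence $X=\psi=0$ once $B_0(1+2\beta_0^{q-2})<1$.

Decode the auxiliary code first. If its decisions were all correct, the main decoder would operate on a coset of the original code, with unchanged performance. Its $o(N)$ errors influence only $o(N)$ nodes during any fixed number of iterations. The extra length and the extra edges are $O(q\delta N)$. Let $\delta\to0$. □

### 4.1 Proof of Theorem 1

#### 4.1.1 Choosing the Ensemble

Each code bit has degree two. Each check is joined to two code bits and to some repetition nodes, which are state nodes. Let $\Omega_d$ be the fraction of checks with $d$ repetition neighbors, and let $\Omega(y)=\sum_d\Omega_dy^d$. Let $\Lambda_\ell$ and $\lambda_\ell$ be the degree distributions of the repetition nodes from the node and edge perspectives.

For design rate $R\le\frac35$, take $\Omega(y)=y^3$, and let $\Lambda$ have mean $3/R$ and be supported on two consecutive integers, both at least $5$. For $R>\frac35$, take $\Lambda_5=1$, and let $\Omega$ have mean $5R$ and be supported on $\{3,4,5\}$. In both cases there are $2+\max\{3,5R\}$ edges per code bit.

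Let $\mathsf x$ and $\mathsf b$ be the messages from and to the repetition nodes. Let $\mathsf f$ and $\mathsf g$ be the messages from and to the code bits. A fixed point satisfies

$$\mathsf x=\sum_\ell\lambda_\ell\mathsf b^{\circledast(\ell-1)},\qquad \mathsf f=\mathsf c\circledast\mathsf g,\qquad b_k=f_k^2\,\frac{\Omega'(x_k)}{\Omega'(1)},\qquad g_k=f_k\,\Omega(x_k).$$

Put $X=B(\mathsf x)$ and $\psi=B(\mathsf f)$. If $B(\mathsf c)\le B_0<1$, then (3) gives $\psi\le B_0(5X+\psi)$ and $X\le(4X+2\psi)^4$. So either $X=\psi=0$, or $X$ exceeds a positive constant depending only on $B_0$. This proves (S).

#### 4.1.2 Bounding the Potential

**Lemma 3.** On any channel $\mathsf c$, every fixed point has potential per code bit $\Phi\le\theta\,(R-I(\mathsf c))$ for some $\theta\in[0,1]$. Moreover, $\theta>0$ unless the fixed point is perfect.

*Proof.* Put

$$m=x_1,\qquad z=\sqrt{b_1},\qquad \kappa(y)=\frac{3y}{1+y+y^2},\qquad \theta=(1-\kappa(m)z)(1-m^2z).$$

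The function $\kappa$ increases from $0$ to $1$ on $[0,1]$. Thus $\theta=0$ forces $z=1$, in which case the fixed point is perfect.

We first show that, for $y\in[0,1]$,

$$(1-y)\sqrt{\Omega'(1)\Omega'(y)}\le\kappa(y)(1-\Omega(y)),\qquad \Omega(y)\le y^2\sqrt{\Omega'(y)/\Omega'(1)}. \tag{8}$$

The square root in the first inequality is at most $\frac12(y\Omega'(1)+\Omega'(y)/y)$. It therefore suffices to check that

$$6(1+y+\dots+y^{d-1})-d(1+y^{d-3})(1+y+y^2)\ge0 .$$

For $d=3,4,5$, the left side equals $0$, $2(1-y)^2(1+y)$ and $(1-y)^2(1+3y+y^2)$, respectively. For the second inequality, put $s=\Omega(y)/y^3$ and $S=\Omega'(y)/y^2$. Then $S\ge3s$ and $\Omega'(1)-S\le6(1-s)$. Hence $S/\Omega'(1)\ge s/(2-s)\ge s^2$, as required.

Let $h=\sum_\ell\Lambda_\ell H(\mathsf b^{\circledast\ell})$. At a fixed point,

$$V=Rh+H(\mathsf f\circledast\mathsf g),\qquad Q=\Omega'(1)H(\mathsf x)+2H(\mathsf f)-H(\mathsf f\boxtimes\mathsf g),$$

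and $[\mathbf x,\mathbf b]=\Omega'(1)H(\mathsf x\circledast\mathsf b)+2H(\mathsf f\circledast\mathsf g)$. By (1),

$$\Phi=Rh+\Omega'(1)\sum_k\gamma_k(1-x_k)b_k-A,\qquad A:=H(\mathsf g)-H(\mathsf f). \tag{9}$$

The check-node equation and the code-bit equation give two expressions for $A$:

$$A=\sum_k\gamma_kf_k\big(1-\Omega(x_k)\big)=\sum_k\gamma_kc_k(1-g_k).$$

The first inequality in (8) yields

$$\Omega'(1)(1-x_k)b_k\le\kappa(x_k)\sqrt{b_k}\;f_k\big(1-\Omega(x_k)\big).$$

So the middle term of (9) is at most $\kappa(m)zA$. The second inequality in (8) yields $g_k\le x_k^2\sqrt{b_k}\le m^2z$, and hence $A\ge(1-m^2z)I(\mathsf c)$. Therefore $\Phi\le Rh-\theta I(\mathsf c)$. Appendix A proves that $h\le\theta$. □

Lemma 3 gives (P) whenever $R<C$. Theorem 1 now follows from Lemma 2. □

### 4.2 Proof of Theorem 2

#### 4.2.1 Choosing the Ensemble

Fix an integer $K\ge2$. Put $S=\frac57$ and $C_0=S/K$, which can be made arbitrarily small. The precode is the ensemble of Section 4.1 with design rate $r<\frac5{14}$, but its code bits now become state nodes. Each of them receives $K$ sockets of a new type. These sockets are joined to new checks, each with two sockets and an output bit. Every transmitted bit is thus the sum of two precode bits. This is the architecture of [4, 16], with an RA precode and output degree two. We first treat channels of capacity $C_0$.

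Let $\mathsf x'$ and $\mathsf b'$ be the messages from and to the precode bits on the new edges. At a fixed point,

$$\mathsf b'=\mathsf c\boxtimes\mathsf x',\qquad \mathsf x'=(\mathsf b')^{\circledast(K-1)}\circledast\mathsf g^{\circledast2},$$

and $(\mathsf x,\mathsf b,\mathsf f,\mathsf g)$ is a fixed point of the precode on the channel $\mathsf c'=(\mathsf b')^{\circledast K}$.

We have $B(\mathsf c')\le B(\mathsf b')\le\sqrt{1-C_0}+B(\mathsf x')$, which is bounded away from $1$ when $B(\mathsf x')$ is small. So (S) follows from Section 4.1.1, because $\mathsf x'$ is perfect whenever $\mathsf g$ is.

#### 4.2.2 Bounding the Potential

Let $\Phi'$ be the potential of the precode on $\mathsf c'$. Per precode bit,

$$\begin{aligned}\Phi&=\Phi'+K\big[H(\mathsf x')-H(\mathsf x'\circledast\mathsf b')\big]+\frac K2\big[H(\mathsf c)-H(\mathsf c\boxtimes\mathsf x'\boxtimes\mathsf x')\big]\\&=\Phi'-\frac K2\sum_k\gamma_kc_k(1-x'_k)^2.\end{aligned} \tag{10}$$

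The last sum vanishes only if $\mathsf x'$ is perfect. In that case $B(\mathsf c)^{K-1}B(\mathsf g)^2=0$, so $\mathsf g$ is perfect, and hence the whole fixed point is perfect. If $I(\mathsf c')\ge r$, then Lemma 3 gives $\Phi'\le0$, and so $\Phi<0$ at every non-perfect fixed point.

Suppose instead that $I(\mathsf c')<r$. Lemma 3 then gives $\Phi'\le r-I(\mathsf c')$. Put $t=KI(\mathsf b')=K\sum_k\gamma_kc_kx'_k$. The first moment of any density $\mathsf a$ is at most $I(\mathsf a)/\gamma_1$, so

$$\langle(\mathsf b')^{\circledast i},\mathsf b'\rangle\le2\ln2\cdot i\,I(\mathsf b')^2 .$$

By (2), $I(\mathsf c')\ge t-t^2\ln2$. Since $K\sum_k\gamma_kc_k=S$, the Cauchy–Schwarz inequality shows that the term subtracted in (10) is at least $(S-t)^2/(2S)$. Therefore

$$\Phi\le r-t+t^2\ln2-\frac{(S-t)^2}{2S}=\Big(r-\frac S2\Big)+t^2\Big(\ln2-\frac1{2S}\Big)<0,$$

because $r<S/2$ and $\ln2<0.7=\frac1{2S}$. This proves (P).

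#### 4.2.3 Matching the Rate

Take $w$ large enough for Lemma 1 to apply both to this ensemble and to the precode alone on the BEC of capacity $\frac5{14}$. Apply the construction in Lemma 2 to the precode subgraph, with an auxiliary code designed for capacity $C_0$. Each output bit is then computed from its own check.

Given $C\ge C_0$, attach independent uniform marks in $[0,1]$ to the output bits. Keep those whose mark is at most $C_0/C$, and delete the others together with their checks. For the decoder, a channel of capacity $C$ now acts as an MBIOS channel of capacity $C_0$, so decoding succeeds. The marks can be fixed so that the neighborhood statistics converge for all rational thresholds at once, and rounding the threshold upward costs arbitrarily little.

Let $r\uparrow\frac5{14}$ and $L/w\to\infty$. Per precode bit, there are $\frac5{14}$ information bits, $5$ precode edges, and $\frac{KC_0}{2C}=\frac5{14C}$ output bits with three edges each. The rate tends to $C$, and the complexity tends to $14+3/C$. □

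### 4.3 Proof of Theorem 3

Each code bit has degree two, and each check is joined to $D$ code bits and to three state nodes. The state nodes have degrees $3$ and $4$, with edge fractions $\lambda_3=1-\lambda$ and $\lambda_4=\lambda$. The design rate is $R=1-\frac\lambda{2D}$, and there are $2+6/D$ edges per code bit.

Let $\lambda$ decrease to $2D(1-C)$. We may then assume that $\lambda\le0.112$ in the general case, and that $\lambda\le0.7$ for the BEC. In both cases $D\,B(\mathsf c)\le\frac13$.

Use the message names of Section 4.1, and put $\beta=B(\mathsf b)$. By (3), $D\psi\le\frac13(3X+D\psi)$. Hence

$$\beta\le2X+D\psi\le\tfrac72X\le\tfrac72\beta^2 .$$

A non-perfect fixed point therefore has $\beta\ge\frac27$ and $X\ge\frac4{49}$. This proves (S).

Put $s_j=\langle\mathsf b^{\circledast j},\mathsf b\rangle$, which is non-decreasing in $j$, and put

$$P=\sum_k\gamma_kx_k^3f_k^D=\langle\mathsf f,\mathsf g\rangle=\langle\mathsf x,\mathsf b\rangle=\sum_\ell\lambda_\ell s_{\ell-1}.$$

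By (1) and (2), per check,

$$V=\frac D2\big(1-C-2I(\mathsf g)+\langle\mathsf c,\mathsf g\rangle+P\big)+1-\frac\lambda4-3I(\mathsf b)+\sum_\ell\frac{3\lambda_\ell}\ell\sum_{j=1}^{\ell-1}s_j,$$

$$Q-[\mathbf x,\mathbf b]=3\big(I(\mathsf b)-P\big)+D\big(I(\mathsf g)-P\big)-(1-P).$$

Since $\langle\mathsf c,\mathsf g\rangle\le P$ and $s_3\ge s_2$, adding these gives

$$\begin{aligned}\Phi&\le\frac D2(R-C)+\sum_\ell\lambda_\ell\Big(\frac3\ell\sum_{j=1}^{\ell-1}s_j-2s_{\ell-1}\Big)\\&\le\frac D2(R-C)+\Big(1-\frac\lambda4\Big)s_1-\Big(1-\frac\lambda2\Big)s_2 .\end{aligned}$$

Thus (P) follows once we show that $s_2-s_1\ge\frac\lambda{4-2\lambda}s_1$.

On the BEC, $s_2-s_1=\beta s_1\ge\frac27s_1$, which suffices for $\lambda\le0.7$. In general, let $e=M(\mathsf b)\ge\beta^2\ge\frac4{49}$. Every term in the moment expansion of $s_2-s_1$ is non-negative. Keep the first term, and use (4) and $s_1\le b_1^2$:

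$$s_2-s_1\ge\gamma_1b_1\Big(e-\frac e{2-e}\Big)=\gamma_1b_1^2\,\frac e{2-e}\ge0.03\,s_1 .$$

This suffices for $\lambda\le0.112$. Lemma 2 completes the proof. □

### 4.4 Proof of Theorem 4

#### 4.4.1 The Bound (5)

The code bits have degree two, and the state nodes have degree $\ell$. Each check is joined to two state nodes and to either two or three code bits. Let $\tau$ be the fraction of code-bit edges which meet checks of the second kind. A check then has $\bar D=6/(3-\tau)$ code-bit neighbors on average. There are $4-2\tau/3$ edges per code bit, and the design rate satisfies

$$\frac{\bar D}2(1-R)=1-\frac2\ell .$$

Let $\tau$ increase to the value in the theorem. Then $R\uparrow1-p$ and $p(1+\tau)<1$.

At a fixed point, let $m$ and $\varphi=1-\psi$ be the probabilities that the messages from state nodes and from code bits are unerased. Put

$$u=\varphi^2\Big(1-\frac{2\tau}{3-\tau}\psi\Big),\qquad v=\varphi(1-\tau\psi),\qquad g=m^2v .$$

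The messages to state nodes and to code bits are unerased with probabilities $mu$ and $g$. Thus $1-m=(1-mu)^{\ell-1}$ and $\psi=p(1-g)$. It follows that

$$\psi\le p\big[2(1-m)+(1+\tau)\psi\big],\qquad 1-m\le(1-m+3\psi)^2 .$$

These inequalities give (S), and they show that $m<1$ at a non-perfect fixed point.

The potential per check is

$$\Phi=\frac2\ell(1-m)(1-mu)+2(1-m)mu-(1-m^2u)+\frac{\bar D}2\psi(1+g).$$

Substituting $\psi=p(1-g)$ and the rate equation, we get

$$\Phi=-\frac{\bar D}2(1-R-p)(1-m)(1-mu)+m\Big\{\frac{p\bar D}2\big[1+u(1-m)-m^3v^2\big]-(1-u)\Big\}.$$

The first term is negative, so it remains to show that the expression in braces is not positive. We have $p=\psi/(1-g)$ and $2(1-u)/(\bar D\psi)=1+v-\tau\psi^2/3$. The required inequality therefore reads

$$1+u(1-m)-m^3v^2\le\Big(1+v-\frac{\tau\psi^2}3\Big)(1-g),$$

or equivalently

$$(v-g)\Big(1-\frac{g+u/v}{1+m}\Big)\ge\frac{\tau\psi^2}3(1-g). \tag{11}$$

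For the first factor, $1-v=\psi(1+\tau\varphi)\le(1-g)\frac{1+\tau\varphi}{1+\tau}$. Hence

$$v-g\ge(1-g)\frac{\tau\psi}{1+\tau}\ge(1-g)\frac{\tau\psi}2 .$$

For the second factor, $g\le m\varphi\le m(1-\frac23\psi)$. Also $u/v\le1-\frac23\psi$, because

$$(1-\tfrac23\psi)(1-\tau\psi)-(1-\psi)(1-\tfrac23\tau\psi)=\tfrac13\psi(1-\tau)\ge0 .$$

So the second factor is at least $\frac23\psi$. This proves (11), and hence (P). Lemma 2 gives (5).

#### 4.4.2 Covering All Erasure Probabilities

For $p\ge\frac25$, take $\ell=\lfloor3/(1-p)\rfloor$. Then $2/(1-p)<\ell\le3/(1-p)$, which gives $0<\tau\le\frac{3(1-p)}{1+2p}\le1$ and

$$p(1+\tau)\le\frac{p(4-p)}{1+2p}\le1 .$$

For $\frac13\le p<\frac25$ take $\ell=4$, and for $\frac29\le p<\frac13$ take $\ell=3$. The hypotheses of (5) hold in both cases.

At $p=\frac29$, the bound (5) equals $\frac{30}7$. Random puncturing adapts these codes to any smaller $p$ without adding edges, and $\frac{30}7<\frac4{1-p}$ for $p>\frac1{15}$. Finally, for $p\le\frac1{15}$, Theorem 3 applies with $D\ge5$. □

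### 4.5 Proof of Theorem 5

Let $N$ be the length and $k$ the dimension of the code, and let $X$ and $Y$ be the channel input and output. Fano's inequality gives $H(X|Y)=o(N)$, and hence $k\le CN+o(N)$. It also shows that $k$ differs from the number of information bits by $o(N)$. We may assume that the graph has at most $3N$ edges, since otherwise the claim is immediate.

Delete redundant checks. Then delete state columns which depend linearly on the other state columns. Neither operation changes the code or adds edges. The remaining matrix has $m$ independent rows, and its $s$ state columns are independent. Thus $m-s=N-k$.

*Edges at transmitted nodes.* Suppose that $n_0$ transmitted nodes have degree zero and $n_1$ have degree one. Among the latter we can form at least $(n_1-m)/2$ disjoint pairs, each sharing a check. These pairs and the isolated nodes are the supports of $J_1\ge n_0+(n_1-m)/2$ disjoint codewords. The number of edges at transmitted nodes is at least

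$$2N-2n_0-n_1\ge2N-m-2J_1 .$$

Reveal the coset of $X$ modulo the span of these codewords. There remain $J_1$ independent bits, each observed at most twice. Hence $H(X|Y)\ge J_1H(\mathsf c\circledast\mathsf c)$, and so $J_1=o(N)$.

*Edges at state nodes.* Take every check which has no state neighbor. Also take a maximal collection of disjoint pairs of checks which have the same single state neighbor. Let $J_2$ be the total number of these checks and pairs. By the same count, there are at least $2m-s-2J_2$ edges at state nodes.

Each selected check, and the sum of each selected pair, is a dual codeword. These dual codewords are linearly independent, because they come from disjoint sets of independent rows. For any $W>0$, at most $3N/W$ of them have weight greater than $W$.

We bound the number $j$ of the remaining ones by Gallager's syndrome argument [3, 17]. Make hard decisions on $Y$, breaking ties at random, and let $p_e\in(0,\frac12)$ be their error probability. Let $P_0$ be the output law of the channel for a uniform input. Under $P_0^N$, the $j$ parities of the hard decisions are independent and uniform. Under the true law $P_Y$, each has bias at least $(1-2p_e)^W$. Data processing for the relative entropy and subadditivity of the entropy give

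$$\varepsilon CN+o(N)\ge NC-I(X;Y)=D(P_Y\|P_0^N)\ge j\,\gamma_1(1-2p_e)^{2W}.$$

Choose $W$ so that $(1-2p_e)^{2W}=\sqrt\varepsilon$. Then

$$\frac{J_2}N\le2\ln2\,\sqrt\varepsilon+\frac{12\ln\frac1{1-2p_e}}{\ln(1/\varepsilon)}+o(1).$$

Adding the two edge counts, the graph has at least

$$2N+m-s-2J_1-2J_2=3N-k-2J_2-o(N)$$

edges. Divide by $k\le CN+o(N)$, and use $\sqrt\varepsilon\le1/\ln(1/\varepsilon)$. □

Corollary 1 follows from Theorems 2, 3 and 5.

*Discussion:* The proof makes no assumption on the choice of state nodes. It thus supplies a bound of the kind requested in [13, Remark 1]. By Theorem 2, no such bound can diverge as $\varepsilon\to0$, and its leading term $3/C$ cannot be increased.

## 5 Conclusions

On every MBIOS channel, the minimal complexity of achieving capacity lies between $3/C-1$ and $3/C+14$ edges per information bit. The upper bound is attained by a rate-compatible family which depends on the channel only through its capacity, and whose encoder uses each edge once. Per code bit, the bounds meet at both ends of the capacity range.

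The exact optimum at intermediate capacities remains open. For the BEC with $p=\frac12$, it lies between $5$ and $\frac{20}3$. As in [13], our results concern the bit error probability. On channels other than the BEC, they bound the cost of encoding and of each decoding iteration, but not the number of iterations.

## Appendix A: Proof of the Inequality $h\le\theta$

We use the notation of Lemma 3. Put $e=1-z^2=M(\mathsf b)$, $y_j=M(\mathsf b^{\circledast j})$, and $y=1-m=\sum_\ell\lambda_\ell y_{\ell-1}$. We first show that

$$h\le\sigma\,e^{1.62}\,y^{0.44},\qquad \sigma=\begin{cases}1,&z\le0.3,\\ \exp(0.004),&z>0.3.\end{cases} \tag{A.1}$$

We then show that the right side is at most $\theta$. If $e=0$ or $y=0$, then (A.1) gives $h=0$, so in the second part we assume that $z,m<1$.

### A.1 Bounding the Entropy

Topsøe [18] proved that the binary entropy function satisfies $h_2(p)\le(4p(1-p))^{1/\ln4}$. Since $1/\ln4>0.72$, Hölder's inequality gives

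$$H(\mathsf a)\le B(\mathsf a)^{0.56}M(\mathsf a)^{0.44}. \tag{A.2}$$

By (3), $B(\mathsf b)\le\sqrt e$. Hence

$$H(\mathsf b^{\circledast\ell})\le e^{1.62}y_\ell^{0.44}\qquad(\ell\ge6). \tag{A.3}$$

For $\ell=5$ we use a Fourier representation. Regard $\mathsf a$ as the law of the log-likelihood ratio $\xi$. The measure $\exp(-\xi/2)\,\mathsf a(d\xi)$ is even and has mass $B(\mathsf a)$. Its Fourier transform $\hat{\mathsf a}$ is therefore real, is bounded by $B(\mathsf a)$, and is multiplicative under $\circledast$. The Mellin integral $\int_0^\infty u^{s-1}\ln(1+u)\,du=\pi/(s\sin\pi s)$, evaluated on $\operatorname{Re}s=-\frac12$, and Fourier inversion give

$$H(\mathsf a)=\frac1{\ln2}\int_{-\infty}^{\infty}\frac{\hat{\mathsf a}(\omega)\,d\omega}{(1+4\omega^2)\cosh\pi\omega}.$$

The kernel is positive, and $\hat{\mathsf b}^5\le B(\mathsf b)\hat{\mathsf b}^4$. So (A.2) yields

$$H(\mathsf b^{\circledast5})\le B(\mathsf b)H(\mathsf b^{\circledast4})\le e^{1.62}y_4^{0.44}. \tag{A.4}$$

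If $\Lambda_5=1$, then (A.4) gives (A.1). If $\Lambda$ is supported on $\{q,q+1\}$ with $q\ge6$, then (A.3) gives (A.1), because $y_{q+1}\le y_q\le y$. It remains to treat the support $\{5,6\}$.

For $z>0.3$, we use $y_6\le y_5$, Jensen's inequality and the Cauchy–Schwarz inequality:

$$\sum_\ell\Lambda_\ell y_{\ell-1}^{0.44}\le\Big(\sum_\ell\Lambda_\ell\sqrt{y_{\ell-1}}\Big)^{0.88}\le\Big(y\sum_\ell\frac{\Lambda_\ell^2}{\lambda_\ell}\Big)^{0.44}\le\Big(\frac{121}{120}\,y\Big)^{0.44}.$$

Since $0.44\ln\frac{121}{120}<0.004$, this gives (A.1).

For $z\le0.3$, (4) gives $y_4-y_5\le z^2$ and

$$y_5-y_6\ge y_5^2z^2\ge0.91^{10}z^2\ge z^2/5 .$$

Also, $0\le\Lambda_5-\lambda_5\le\Lambda_6/5$. Consequently,

$$\Lambda_5y_4+\Lambda_6y_6-y=(\Lambda_5-\lambda_5)(y_4-y_5)-\Lambda_6(y_5-y_6)\le0 .$$

Now (A.1) follows from (A.3), (A.4) and Jensen's inequality.

### A.2 The Range $z\le0.3$

Let $\phi(s)=-\ln(1-s)$. We have

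$$\kappa(m)+m^2=m\Big(2+\frac{y^2(1+m)}{1+m+m^2}\Big)\le m(2+y^2)\le\frac{2m}{\sqrt{1-y^2}}.$$

Hence $(\kappa(m)+m^2)^2\le\frac{4m}{2-m}\le2\phi(m)$. Since $\phi$ is convex and $\phi(0)=0$,

$$-\ln\theta\le\big(\kappa(m)+m^2\big)\phi(z)\le\sqrt{2\phi(m)}\,\phi(z)\le0.44\,\phi(m)+\frac{\phi(z)^2}{0.88}.$$

For $z\le0.3$, convexity gives $\phi(z)\le1.19z$. Therefore $\phi(z)^2/0.88\le1.62z^2\le1.62\,\phi(z^2)$. This proves that $\theta\ge e^{1.62}y^{0.44}$.

### A.3 The Range $z>0.3$

Put $\delta=1-z$ and $t=\frac{1-z}{1+z}\in(0,\frac7{13})$. We have

$$1-\kappa(m)=\frac{y^2}{3-3y+y^2}\ge\frac{y^2(1+y)}3,\qquad (1+y)(2-y)\ge2 .$$

Expanding $\theta=\big(\delta+z(1-\kappa(m))\big)\big(\delta+zy(2-y)\big)$ gives

$$\theta-\delta^2\ge zy\Big(2\delta-\frac{2\delta y}3+\frac{(1+z)y^2}3\Big)\ge zy\,\delta\Big(2-\frac t3\Big),$$

where the last step minimizes the quadratic over $y$. Thus $\theta\ge\delta(\delta+sy)$, with

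$$s=z\Big(2-\frac t3\Big)=(1+z)(1-t)\Big(1-\frac t6\Big).$$

The weighted arithmetic–geometric mean inequality gives

$$\theta\ge K_0\,\delta^{1.56}(sy)^{0.44},\qquad K_0=0.56^{-0.56}\,0.44^{-0.44},\qquad \ln K_0>0.6859 .$$

Substitute $e=\delta(1+z)$, $\delta=t(1+z)$ and $1+z=2/(1+t)$. The desired bound $\theta\ge\sigma e^{1.62}y^{0.44}$ then follows from

$$J(t)-0.06\ln t\ge1.24\ln2-\ln K_0+0.004, \tag{A.5}$$

where

$$J(t)=1.24\ln(1+t)+0.44\ln\big((1-t)(1-t/6)\big).$$

The right side of (A.5) is less than $0.178$. The function $J$ is concave, with $J(0)=0$, $J(\frac14)>0.131$ and $J(\frac7{13})>0.152$. Hence

$$J(t)\ge0.52\,t\ \text{ on }[0,\tfrac14],\qquad J(t)\ge0.11+0.075\,t\ \text{ on }[\tfrac14,\tfrac7{13}].$$

For $a>0$, the minimum of $at-0.06\ln t$ over $t>0$ is $0.06\,(1+\ln\frac a{0.06})$. So the left side of (A.5) exceeds $0.189$ on the first interval and $0.183$ on the second. This proves (A.5), and hence $h\le\theta$. □

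## References

[1] V. Aref and R. Urbanke, "Universal rateless codes from coupled LT codes," arXiv:1108.0535, 2011.

[2] O. Etesami and A. Shokrollahi, "Raptor codes on binary memoryless symmetric channels," *IEEE Trans. Inform. Theory*, vol. 52, 2006.

[3] R. G. Gallager, *Low-Density Parity-Check Codes*, MIT Press, 1963.

[4] C.-H. Hsu and A. Anastasopoulos, "Capacity-achieving codes with bounded graphical complexity and maximum likelihood decoding," *IEEE Trans. Inform. Theory*, vol. 56, 2010.

[5] S. Johnson and G. Lechner, "Spatially coupled repeat-accumulate codes," *IEEE Commun. Lett.*, vol. 17, 2013.

[6] K. Kasai, "Spatially coupled MacKay–Neal codes achieve capacity on BMS channels at fixed degrees," arXiv:2609.15526, 2026.

[7] K. Kasai, "MacKay–Neal codes achieve capacity under MAP decoding," arXiv:2610.10277, 2026.

[8] K. Kasai and K. Sakaniwa, "Spatially-coupled MacKay–Neal codes and Hsu–Anastasopoulos codes," arXiv:1102.4612, 2011.

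[9] S. Kudekar, T. Richardson and R. Urbanke, "Spatially coupled ensembles universally achieve capacity under belief propagation," *IEEE Trans. Inform. Theory*, vol. 59, 2013.

[10] S. Kumar, A. J. Young, N. Macris and H. D. Pfister, "Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels," *IEEE Trans. Inform. Theory*, vol. 60, 2014.

[11] N. Obata, Y.-Y. Jian, K. Kasai and H. D. Pfister, "Spatially-coupled multi-edge type LDPC codes with bounded degrees that achieve capacity on the BEC under BP decoding," *Proc. IEEE ISIT*, 2013.

[12] H. D. Pfister and I. Sason, "Accumulate-repeat-accumulate codes: Capacity-achieving ensembles of systematic codes for the erasure channel with bounded complexity," *IEEE Trans. Inform. Theory*, vol. 53, 2007.

[13] H. D. Pfister, I. Sason and R. Urbanke, "Capacity-achieving ensembles for the binary erasure channel with bounded complexity," arXiv:cs/0409026, 2004.

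[14] T. Richardson and R. Urbanke, "Efficient encoding of low-density parity-check codes," *IEEE Trans. Inform. Theory*, vol. 47, 2001.

[15] T. Richardson and R. Urbanke, *Modern Coding Theory*, Cambridge University Press, 2008.

[16] K. Sakata, K. Kasai and K. Sakaniwa, "Spatially-coupled precoded rateless codes with bounded degree achieve the capacity of BEC under BP decoding," arXiv:1401.7288, 2014.

[17] I. Sason and R. Urbanke, "Parity-check density versus performance of binary linear block codes over memoryless symmetric channels," *IEEE Trans. Inform. Theory*, vol. 49, 2003.

[18] F. Topsøe, "Bounds for entropy and divergence for distributions over a two-element set," *J. Inequal. Pure Appl. Math.*, vol. 2, no. 2, 2001.
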